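# Kernel Thinning beyond the Square-Root Barrier via Local Polynomial Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thinning replaces $N$ sample points by $n$ of them, each with weight $1/n$. Known guarantees for the maximum mean discrepancy stop at order $1/n$, so about $\sqrt N$ points are kept to preserve Monte Carlo accuracy, however smooth the kernel is. We show that independent samples allow much stronger compression. For Matérn kernels of every Sobolev order $s>d/2$, and every doubling distribution with a bounded positive density on some cube, we determine the optimal equal-weight error up to constants and attain it in $O(N\log N)$ operations. For densities bounded above and below, the error is of order $n^{-s/d}$ and $N^{d/(2s)}$ points suffice. For such densities on a cube and the Gaussian kernel, polylogarithmically many equally weighted points reach any polynomial accuracy. The construction replaces the kernel by Legendre features on padded cubes, passes rounding errors between neighbouring cells, and removes the last error by a collision search. Lower bounds show that the $1/n$ barrier is real for disconnected supports and for normal distributions.

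## 1 Introduction

Many computations begin with a large sample and can afford to process only a small part of it. Examples include propagating posterior draws through a simulator, storing a kernel density estimate, and approximating a kernel test statistic. An unweighted subsample is especially convenient, because any procedure written for the original data accepts it unchanged.

Let $X_1,\dots,X_N$ be independent draws from a distribution $P$ on $\mathbb R^d$, with empirical measure $P_N$. Given a target measure $\mu$, usually $P_N$, a thinning algorithm selects a set $S$ of $n$ sample points. For a kernel $k$ with reproducing kernel Hilbert space $\mathcal H_k$, its error is the maximum mean discrepancy

$$
\mathrm{MMD}_k(\mu,S)=\sup_{\|f\|_{\mathcal H_k}\le1}\Big|\int f\,d\mu-\frac1n\sum_{x\in S}f(x)\Big|. \tag{1}
$$

The Matérn kernel of smoothness $\nu$ has $\mathcal H_k=H^s(\mathbb R^d)$, $s=\nu+d/2$, with an equivalent norm. We write $e_s(\mu,S)$ for (1) with the unit ball of $H^s(\mathbb R^d)$.

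Kernel thinning achieves error $1/n$ up to logarithms for sufficiently smooth kernels [9], and worst-case inputs allow no better [21]. Weighted quadrature behaves differently: it attains $n^{-s/d}$, which improves without limit as $s$ grows. The worst-case lower bound does not explain this gap for a sample from a fixed continuous distribution. Three questions remain:

- Can an equally weighted subset of an independent sample beat the order $1/n$, and even match weighted quadrature?
- Can such a subset be found in nearly linear time?
- Which properties of $P$ determine the best rate, and when is $1/n$ a true barrier?

### 1.1 Main results and contributions

We share the finite-feature viewpoint of Zhu and Li [26]. They replace the kernel by finitely many eigenfunctions of a differential operator on a padded box, chosen without reference to the integration measure. They then bound the quadrature error directly, without approximating the kernel. Their rules have real weights. We match local polynomial moments, written in the Legendre basis that they also use, to obtain weights in $\{0,1/n\}$. Our cubes are also padded, which allows one cell to absorb the rounding error of its neighbour.

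The first contribution is the exact order of the error for Matérn kernels. Divide the support into dyadic cells $Q$ of probability about $1/n$, let $b_Q$ be their side lengths, and put

$$
E_n(P)=\frac1n\Big(\sum_Q b_Q^{\,2s-d}\Big)^{1/2}.
$$

For doubling distributions that are regular on some cube, and $n\lesssim N/\log N$, our algorithm has error $O(E_n(P))$ and costs $O(N\log N)$ operations (Theorem 1). No equal-weight rule has smaller order, even if its nodes are placed freely (Theorem 3).

The second contribution concerns Gaussian and other analytic kernels. For densities bounded above and below on a cube, $O((\log N)^{7d+2})$ equally weighted sample points give error $N^{-A}$, for any fixed $A$ (Theorem 2).

The third contribution identifies what equal weights cost. For a density vanishing like $x_1^a$ at a face, they attain $n^{-s/d}$ exactly when $2a(s-d)<d$ (Corollary 1). Disconnected supports and normal tails restore the $1/n$ barrier (Proposition 1).

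**Table 1.** Equal-weight errors, and sizes for accuracy $N^{-1/2}$. The first three rows are sharp up to constants.

| Kernel | Distribution | Error | Size |
|---|---|---|---|
| Matérn | Doubling, regular on a cube | $E_n(P)$ | $E_n(P)\asymp N^{-1/2}$ |
| Matérn | Density bounded above and below | $n^{-s/d}$ | $N^{d/(2s)}$ |
| Matérn | Density $\asymp x_1^a$, $2a(s-d)>d$ | $n^{-(s+a+1/2)/(d+a)}$ | $N^{(d+a)/(2s+2a+1)}$ |
| Gaussian | Density bounded above and below | $\le N^{-A}$ | $O((\log N)^{7d+2})$ |
| Matérn | Standard normal | $\gtrsim 1/(n\,\mathrm{polylog}\,n)$ | $\gtrsim\sqrt N/\mathrm{polylog}\,N$ |

### 1.2 Related work and comparison

The closest results come from discrepancy-based compression. Dwivedi and Mackey [9] introduced kernel thinning, and Shetty, Dwivedi and Mackey [23] reduced its cost to nearly linear time. Li, Dwivedi and Mackey [18] compress to $\sqrt N$ equally weighted points, and to polylogarithmically many points when unequal weights are allowed. These methods cover inputs far more general than ours. Their equal-weight guarantees do not go below order $1/n$.

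A second line of work reweights a random pool. It includes recombination [13], Nyström quadrature [5], convex-hull bounds [12], and the optimal positive rules of Neumayer, Schäfer and Ullrich [19]. These methods exploit smoothness, but their weights are unequal.

A third line proves the existence of equal-weight rules with freely placed nodes. Spherical designs of optimal size [3] give the optimal Sobolev rate [4], and Gilboa and Peled [11] determine the size of Chebyshev-type rules for doubling weights in one dimension. These results do not select nodes from a sample. To our knowledge, no earlier thinning algorithm is proved to beat order $1/n$ in our setting.

Several of our tools are classical. The rounding step is the elimination argument of Beck and Fiala [1], also used in balanced sampling [7]. Passing errors to neighbours is the principle of error diffusion [10] and sigma-delta quantization [6]. The collision search adapts differencing [14, 24] and the generalized birthday algorithm [25]. Perturbing nodes to match moments is standard for Chebyshev-type rules [20].

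**Table 2.** Comparison for Matérn kernels with $s>d$ and densities bounded above and below.

| Method | Nodes | Weights | Error |
|---|---|---|---|
| Kernel thinning [9, 23] | Selected from the sample | Equal | $\tilde O(n^{-1})$ |
| Nyström quadrature [5] | Selected from a large pool | Real | $\tilde O(n^{-s/d})$ |
| Operator-adapted quadrature [26] | Independent draws | Real | $\tilde O(n^{-s/d})$ |
| Theorem 1 | Selected from the sample | Equal | $O(n^{-s/d})$ |

We write $\sigma(f)=\int f\,d\sigma$, and $|\sigma|$ for the total variation of a signed measure. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the statement concerned, never on $n$ or $N$. A density has *ratio at most $\Lambda$* on a set if its values there lie in $[v,\Lambda v]$ for some $v>0$. Costs count exact real arithmetic operations, including integer parts.

Section 2 gives the construction and Section 3 the upper bounds. Section 4 works out examples, Section 5 gives lower bounds, and Section 6 discusses limitations. Proofs are in the appendices.

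## 2 Finite-feature thinning

### 2.1 Features on padded cubes

On a cube $D$, the tensor-product Legendre operator of [26] has eigenfunctions $\phi_\alpha$, $\alpha\in\mathbb N^d$, which are products of Legendre polynomials. We retain those with $|\alpha|\le r$. They span the space $\mathcal P_r$ of polynomials of total degree at most $r$, whose dimension we denote by $K$. This span is the same for every cube.

Let $|f|_{s,D}$ be the top-order Sobolev seminorm on $D$, in Slobodeckij form when $s$ is not an integer. For $s>d/2$, $r=\lceil s\rceil$ and a cube $D$ of side $b$, the Bramble–Hilbert lemma [8] and Sobolev embedding give

$$
\inf_{p\in\mathcal P_r}\sup_D|f-p|\le Cb^{\,s-d/2}|f|_{s,D}. \tag{2}
$$

Thus a signed measure supported in a small cube has little effect on $H^s$ if it annihilates the features. We will write the whole thinning error as a sum of such measures, one of which annihilates the features only approximately.

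### 2.2 Rounding and matching

The first tool turns feature integrals into a subset. Its residual is bounded independently of the number of selected points.

**Lemma 1 (Rounding).** *Let $X$ be a finite set, and let $\|\cdot\|$ be a norm on $\mathcal P_r$ such that*

$$
\max_X|p|\le\|p\|,\qquad \|p\|^2\le \frac G{|X|}\sum_{x\in X}p(x)^2 .
$$

*Let $L$ be a linear functional on $\mathcal P_r$. Suppose that weights $w_0(x)\in[\omega,1/2]$ satisfy $|L(p)-\sum_Xw_0p|\le e\|p\|$ for all $p$, where $Ge\le\omega|X|$. Then $O(K^3|X|)$ operations produce $S\subset X$ and a signed measure $R$ on $X$ with*

$$
L(p)=\sum_{x\in S}p(x)+R(p)\quad(p\in\mathcal P_r),\qquad |R|\le K,\qquad 0\le R(1)<1 .
$$

The proof rounds the weights $w_0+\Phi(\Phi^\top\Phi)^{-1}\{L(\phi)-\Phi^\top w_0\}$, where $\Phi$ is the feature matrix of $X$. The correction has the same form as the finite-feature quadrature rule of [26] with zero nugget.

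The second tool matches moments very accurately with a bounded number of points. Let $\psi$ be the vector of the $K-1$ nonconstant features on $[-1,1]^d$.

**Lemma 2 (Matching).** *Fix $r\ge1$, $\Lambda\ge1$ and $A\ge1$. There are $q\in\mathbb N$, $a>0$ and points $\xi_1,\dots,\xi_q\in(-1,1)^d$, possibly repeated, with the following property. Let $Z_1,\dots,Z_M$ be independent points of $[-1,1]^d$ whose densities have ratio at most $\Lambda$, with $M$ sufficiently large. With probability at least $1-\exp(-M^{1/3})$, simultaneously for all $\|y\|_\infty\le a$, an algorithm of cost $O(M)$ finds a set $I$ of $q$ distinct indices such that*

$$
\Big\|\sum_{i\in I}\psi(Z_i)-\sum_{i=1}^q\psi(\xi_i)-y\Big\|_\infty\le M^{-A}.
$$

Since the event is uniform in $y$, the vector $y$ may depend on the points.

### 2.3 The thinning algorithm

Let $\Omega=T([0,1)^d)$, where $T$ is a known bi-Lipschitz bijection of $\mathbb R^d$ whose values and inverse values cost one operation. Up to boundary points, this includes every convex body. A *cell* $Q$ is the image of a half-open dyadic subcube of $[0,1)^d$, and $b_Q$ is the side of that subcube. Two cells *touch* if their closures meet. A *subcell of depth $j$* is obtained by $j$ successive dyadic subdivisions.

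Let $X'$ be the first $N'=\lfloor N/2\rfloor$ sample points, $P'$ their empirical measure, and $X''$ the remaining points. Let $x_0$ be the centre of the cube $B_0$ in Assumption 3 below. Set $r=\lceil s\rceil$ and $\gamma=d/(2s)$. The constants $A$, $j_1$ and $\kappa$ are fixed in Appendix C.

**Algorithm 1.**

1. *Form cells.* Starting from $\Omega$, subdivide every cell with $P'(Q)>\kappa/n$. Let $\mathcal C$ be the resulting partition. Choose a spanning tree of its touching graph, rooted at the cell $Q_*$ containing $x_0$. Write $Q'\to Q$ if $Q$ is the next cell on the path from $Q'$ to the root.

2. *Reserve $q$ places.* Put $\rho=n^{-(1-\gamma)/d}$, $B=x_0+[-\rho,\rho]^d$ and $\zeta=\sum_{i=1}^q\delta_{x_0+\rho\xi_i}$.

3. *Round and pass on the error.* Process each cell after all cells that point to it. Apply Lemma 1 to $X'\cap Q$ and
$$
L_Q=n\mu|_Q-\zeta|_Q+\sum_{Q'\to Q}R_{Q'},
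$$
obtaining $S_Q$ and $R_Q$. On each subcell $F$ of depth $j_1$, use the initial weight $w_0=n\mu(F)/|X'\cap F|$.

4. *Remove the last error.* Rescale $X''\cap B$ to $[-1,1]^d$. Apply Lemma 2 with $y=R_{Q_*}\big(\psi((\cdot-x_0)/\rho)\big)$ to select a set $S_*$. Return $S=S_*\cup\bigcup_QS_Q$.

If a step fails, or if $n$ is below a fixed constant $n_0$, return any $n$ sample points. The algorithm never evaluates the kernel or the density of $P$.

## 3 Convergence analysis for thinning

### 3.1 Assumptions

Fix $\Lambda\ge2$, large enough to bound the Lipschitz constants of $T$ and $T^{-1}$.

**Assumption 1.** The points $X_1,\dots,X_N$ are independent with law $P$, and $P(\Omega)=1$.

**Assumption 2.** Touching cells with $b_Q=b_{Q'}$ satisfy $P(Q)\le\Lambda P(Q')$.

**Assumption 3.** On a known cube $B_0\subset\Omega$ of side at least $1/\Lambda$, the measure $P$ has a density with values in $[1/\Lambda,\Lambda]$.

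**Assumption 4.** Either $\mu=P_N$, or $\mu$ is a fixed probability measure with $\Lambda^{-1}P\le\mu\le\Lambda P$ whose monomial moments on cells are available at unit cost.

Assumption 2 is the doubling condition. It permits densities that vanish or blow up polynomially, and measures that are singular outside $B_0$. Assumption 3 supplies the randomness for Lemma 2. Assumption 4 covers both compression of the sample and correction of a biased sample towards a known target.

For $0<t<1$, let $\mathcal Q(t)$ be the family of maximal cells with $P(Q)\le t$. Under Assumption 2 it is a finite partition of $\Omega$. For $n\ge2$, define

$$
E_n(P)=\frac1n\Big(\sum_{Q\in\mathcal Q(1/n)}b_Q^{\,2s-d}\Big)^{1/2}. \tag{3}
$$

### 3.2 Convergence rate with Matérn kernels

**Theorem 1.** *Suppose that Assumptions 1–4 hold and $s>d/2$. There are $c,C>0$, depending only on $d,s,\Lambda$, such that the following holds for $2\le n\le cN/\log N$. With probability at least $1-N^{-2}$, Algorithm 1 uses at most $CN\log N$ operations and returns $n$ distinct sample points satisfying*

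$$
e_s(\mu,S)\le C\,E_n(P).
$$

The bound contains no logarithmic factor and no term of order $1/n$. When $\mu$ is fixed, it also contains no sampling error of order $N^{-1/2}$. Step 4 is what permits arbitrarily large $s$, because a single uncorrected residual on $Q_*$ can have size $n^{-1-1/d}$.

### 3.3 Extension to Gaussian-type kernels

Consider a stationary kernel $k(x,x')=\int e^{i\omega\cdot(x-x')}\,d\Sigma(\omega)$ whose spectral measure satisfies

$$
\int e^{\beta|\omega|}\,d\Sigma(\omega)<\infty\quad\text{for some }\beta>0. \tag{4}
$$

Gaussian and inverse multiquadric kernels have this property.

**Theorem 2.** *Let $\Omega=[0,1)^d$, and let $P$ have a density with values in $[1/\Lambda,\Lambda]$ on $\Omega$. Suppose that Assumptions 1 and 4 and condition (4) hold. For every $A\ge1$ there are $c,C>0$ such that the following holds for*

$$
C(\log N)^{7d+2}\le n\le cN .
$$

*With probability at least $1-N^{-2}$, the algorithm in Appendix D uses at most $N(\log N)^C$ operations and returns $n$ distinct sample points with $\mathrm{MMD}_k(\mu,S)\le N^{-A}$.*

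Here the degree grows like $\log N$, so Lemma 2 cannot be applied to all features at once. We first move small clusters of nodes until the global moments match. We then realize each cluster by sample points, using Lemma 2 with a fixed degree.

## 4 Examples of densities and coreset sizes

**Corollary 1.** *In the setting of Theorem 1, the following hold.*

(a) *If $P$ has a density bounded above and below on $\Omega$, then $E_n(P)\asymp n^{-s/d}$.*

(b) *If $\Omega=[0,1)^d$ and $P$ has density $\asymp x_1^a$ with $a>0$, then*

$$
E_n(P)\asymp
\begin{cases}
n^{-s/d}, & 2a(s-d)<d,\\
n^{-s/d}\sqrt{\log n}, & 2a(s-d)=d,\\
n^{-(s+a+1/2)/(d+a)}, & 2a(s-d)>d.
\end{cases}
$$

In case (a), choosing $n=\lceil N^{d/(2s)}\rceil$ gives $e_s(P_N,S)\lesssim N^{-1/2}$. Since $P_N$ is itself within $O_P(N^{-1/2})$ of $P$ in this metric, the subset retains the order of accuracy of the full sample. It has $o(\sqrt N)$ points whenever $s>d$.

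Taking $f=k(\cdot,x)$ in (1) gives a consequence for kernel density estimates. With a fixed Gaussian bandwidth, the subset in Theorem 2 reproduces the estimate of the full sample uniformly in $x$, with error $O(N^{-A})$.

## 5 Lower bounds for equal-weight rules

### 5.1 A matching bound for each doubling distribution

**Theorem 3.** *Suppose that Assumptions 1, 2 and 4 hold and $s>d/2$. If $\mu$ is fixed, then every $n\ge2$ and every collection $S$ of $n$ points of $\mathbb R^d$, possibly repeated, satisfy*

$$
e_s(\mu,S)\ge c\,E_n(P).
$$

*If $\mu=P_N$, the same holds simultaneously for all such $S$ with $2\le n\le cN/\log N$, with probability at least $1-N^{-2}$.*

Under the assumptions of Theorem 1, restricting the nodes to the sample therefore costs only a constant factor.

### 5.2 When the square-root barrier is real

**Proposition 1.** *Let $s>d/2$.*

(a) *Suppose that $P$ is supported on two disjoint compact sets $F_0,F_1$, with $0<P(F_1)<1$. Every collection $S$ of $n$ points in $F_0\cup F_1$ satisfies*
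$$
e_s(P,S)\ge c\,n^{-1}\operatorname{dist}(nP(F_1),\mathbb Z).
$$
*The right side is at least $c/(3n)$ for infinitely many $n$.*

(b) *If $P$ is standard normal and $n$ is large, every collection $S$ of $n$ points satisfies*
$$
e_s(P,S)\ge c\,n^{-1}(\log n)^{-(2s-d)/4}.
$$

For normal input, accuracy $N^{-1/2}$ thus requires $\sqrt N$ equally weighted points, up to logarithms. Some restriction on tails and connectivity is necessary in Theorem 1.

## 6 Discussion

For independent samples, the limit of equal-weight compression depends on the distribution through the local scale at which it has mass $1/n$. Under Assumptions 1–4, formula (3) gives this limit for Matérn kernels, and a nearly linear-time algorithm attains it.

The constants grow very rapidly with $s$ and $d$, particularly in Lemma 2, so we claim no practical advantage at moderate sample sizes. We have not optimized the exponent $7d+2$. Theorem 1 does not cover $n$ of larger order than $N/\log N$. Dependent input and kernels of mixed smoothness are also left open.

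## Appendix A. Proofs of the two lemmas

### A.1 Proof of Lemma 1

The hypothesis makes $|X|^{-1}\sum_Xpp'$ an inner product on $\mathcal P_r$. Let $g\in\mathcal P_r$ represent the functional $p\mapsto L(p)-\sum_Xw_0p$ in this inner product. Then

$$
\|g\|^2\le\frac G{|X|}\sum_Xg^2\le Ge\|g\|,
$$

so $\max_X|g|\le Ge\le\omega|X|$. The weights $w=w_0+g/|X|$ therefore lie in $[0,1]$ and satisfy $\sum_Xwp=L(p)$.

While more than $K$ weights lie in $(0,1)$, choose $K+1$ of them. Their feature vectors are linearly dependent. Move these weights along a dependence until one reaches $0$ or $1$. This preserves every moment, costs $O(K^3)$ operations, and happens at most $|X|$ times.

At most $K$ fractional weights remain. If their sum is $t$, round $\lfloor t\rfloor$ of them to one and the others to zero. Let $S$ be the set of points with rounded weight one, and let $R=\sum_X(w(x)-1_S(x))\delta_x$. Then $|R|\le K$ and $R(1)=t-\lfloor t\rfloor$. ∎

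### A.2 Proof of Lemma 2

Put $m=K-1$.

**Step 1: a local coordinate system.** The vectors $\partial_i\psi(z)$, with $i\le d$ and $z\in(-1,1)^d$, span $\mathbb R^m$. Otherwise a nontrivial combination of nonconstant features would be constant. Choose points $z_1^\circ,\dots,z_m^\circ$ and indices $i_1,\dots,i_m$ such that the vectors $\partial_{i_l}\psi(z_l^\circ)$ form a basis.

For $z=(z_1,\dots,z_m)$, define

$$
\Theta_1(z)=\sum_{l=1}^m\{\psi(z_l)-\psi(z_l^\circ)\}.
$$

Let $\Theta_2(z)$ list the coordinates of each $z_l-z_l^\circ$ other than its $i_l$-th. The map $\Theta=(\Theta_1,\Theta_2)$ has an invertible derivative at $z^\circ$. Hence it is injective, with nonvanishing Jacobian, on a closed box $U\subset(-1,1)^{dm}$ around $z^\circ$. Moreover, $\Theta(U)\supset[-2a,2a]^{dm}$ for some $a\in(0,1]$.

Set $\ell=\lceil2m(A+1)\rceil$ and $q=2^\ell m$. Let $\xi_1,\dots,\xi_q$ list each $z_l^\circ$ exactly $2^\ell$ times.

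**Step 2: the initial list.** Fix $y$ with $\|y\|_\infty\le a$. Divide the points into disjoint $m$-tuples. For each tuple $z$, form $v=\Theta_1(z)-2^{-\ell}y$. Keep $v$ if

$$
z\in U,\qquad \|\Theta_2(z)\|_\infty\le2a,\qquad \|v\|_\infty\le a .
$$

By change of variables, each tuple is kept with probability bounded below. Given that it is kept, $v$ has a density on $[-a,a]^m$ of ratio at most a constant $\Lambda_0$. By Chernoff's inequality, at least $c_0M$ vectors are kept, except with probability $e^{-cM}$. Given the indicators of being kept, these vectors are independent.

**Step 3: one collision round.** Condition on all discrete decisions made so far. Suppose that the list contains $M_j\ge c_jM$ independent vectors whose densities on $[-t,t]^m$ have ratio at most $\Lambda_j$.

Let $g=\lfloor M^{1/(2m)}/2\rfloor$. Divide the cube into $(2g)^m\le\sqrt M$ bins of side $h=t/g$. Reflection through the origin groups the bins into pairs. Except with probability $\sqrt M e^{-c\sqrt M}$, every bin contains at least $M_j/(2\Lambda_j(2g)^m)$ vectors. Pair vectors from opposite bins in order of their indices. This gives at least $M_j/(4\Lambda_j)$ disjoint pairs.

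Given the bin labels, the vectors remain independent. Their densities on their bins lie between $\Lambda_j^{-1}h^{-m}$ and $\Lambda_jh^{-m}$. The centres of opposite bins cancel. Hence, on $[-h/2,h/2]^m$, the density of the sum of a pair lies between

$$
2^{-m}\Lambda_j^{-2}h^{-m}\quad\text{and}\quad\Lambda_jh^{-m}.
$$

Keep the sums that fall in this cube. Each is kept with probability at least $2^{-m}\Lambda_j^{-2}$. Except with probability $e^{-cM}$, the new list has at least $c_{j+1}M$ members. Given the new indicators, its members are independent, with density ratio at most $\Lambda_{j+1}=2^m\Lambda_j^3$. The half-side of the cube has fallen from $t$ to $t/(2g)$.

**Step 4: conclusion.** After $\ell$ rounds, the list is nonempty except with probability $Ce^{-c\sqrt M}$. For large $M$, every surviving vector has norm at most $a(2g)^{-\ell}\le M^{-A}/2$. It is a sum of $2^\ell$ initial vectors from disjoint tuples, so it equals

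$$
\sum_{i\in I}\psi(Z_i)-\sum_{i=1}^q\psi(\xi_i)-y
$$

for a set $I$ of $q$ distinct indices. Each round costs $O(M)$.

Finally, take a grid of $O(M^{Am})$ points in $[-a,a]^m$ that approximates every point of this cube within $M^{-A}/2$. A union bound makes the procedure succeed at every grid point with the stated probability. For arbitrary $y$, run it at the nearest grid point. ∎

## Appendix B. Facts about cells

A cell $Q$ has diameter $\asymp b_Q$ and volume $\asymp b_Q^d$. It contains the open ball of radius $b_Q/(2\Lambda)$ about $x_Q$, the image of the centre of its dyadic cube.

Put $\lambda=2^{-d}\Lambda^{-1}$. The subcells of depth one of a cell all touch each other. Assumption 2 therefore gives, for every subcell $F\subset Q$ of depth $j$,

$$
\lambda^jP(Q)\le P(F)\le(1-\lambda)^jP(Q). \tag{5}
$$

In particular, $P$ has no atoms, and the cells of $\mathcal Q(t)$ have masses in $(\lambda t,t]$.

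**Comparison of partitions.** Suppose that a partition $\mathcal C$ consists of cells with masses in $[1/(tn),t/n]$, for a constant $t$. A cell of $\mathcal C$ and a cell of $\mathcal Q(1/n)$ that intersect are nested. By (5), their depths differ by a bounded amount. Each cell of either partition thus meets boundedly many cells of the other, all of comparable size. Consequently,

$$
\sum_{Q\in\mathcal C}b_Q^{2s-d}\asymp n^2E_n(P)^2. \tag{6}
$$

**Cells near $x_0$.** Suppose that Assumption 3 also holds. By (5), cells of mass at most $t/n$ have diameters tending uniformly to zero. For large $n$, those meeting the middle half of $B_0$ lie in $B_0$, where $P(Q)\asymp b_Q^d$. Hence $\mathcal Q(1/n)$ has at least $cn$ cells of side $\asymp n^{-1/d}$, and

$$
E_n(P)\ge cn^{-s/d}. \tag{7}
$$

For bounded $n$, (7) follows from (5) after reducing $c$.

**Concentration.** By (5), at most $CN$ cells have mass at least $1/N$. Chernoff's inequality and a union bound give a constant $C_1$ such that, for large $N$, the following event has probability at least $1-N^{-3}$:

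$$
\tfrac12P(Q)\le P'(Q),\,P_N(Q)\le2P(Q)\quad\text{for all cells with }P(Q)\ge C_1\frac{\log N}N. \tag{8}
$$

On this event, either target in Assumption 4 satisfies $\Lambda^{-1}P(Q)\le\mu(Q)\le\Lambda P(Q)$ for all these cells.

## Appendix C. Proof of Theorem 1

Use Lemma 2 with $r=\lceil s\rceil$, density ratio $\Lambda^2$ and $A=1+s/(d\gamma)$. This fixes $q$ and $a$. We choose the other constants in the order $j_1,\kappa,n_0,c$. Taking $c$ small also forces $N$ to be large. For $n<n_0$, the claim follows from (7) and Sobolev embedding. Assume $n\ge n_0>\kappa$, and work on the event (8).

**Step 1: geometry of the partition.** By induction down the dyadic tree, (5) and (8) show that every subdivided cell has mass at least $\kappa/(2n)$, and that

$$
\frac{\lambda\kappa}{2n}\le P(Q)\le\frac{2\kappa}n\qquad(Q\in\mathcal C). \tag{9}
$$

For small $c$, (8) applies to these cells and to all their subcells of depth at most $j_1$.

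We claim that nearby cells have comparable sides. Let $Q,Q'\in\mathcal C$ satisfy $b_Q\le b_{Q'}$ and $\operatorname{dist}(Q,Q')\le tb_{Q'}$. Let $\widetilde Q\supset Q$ be the cell of side $b_{Q'}$. A chain of boundedly many touching cells of that side joins $\widetilde Q$ to $Q'$, so $P(\widetilde Q)\le C_tP(Q')$. If $b_{Q'}=2^jb_Q$, then (5) and (9) give

$$
\tfrac\lambda4P(Q')\le P(Q)\le(1-\lambda)^jC_tP(Q').
$$

Thus $j$ is bounded in terms of $t,d,\Lambda$, independently of $\kappa$.

It follows by comparing volumes that each cell touches boundedly many others. We can also choose a padded cube $D_Q$, centred at $x_Q$ and of side $Cb_Q$, that contains $Q$ and all cells of $\mathcal C$ touching it. If two padded cubes meet, the claim shows that their sides are comparable. The padded cubes therefore have bounded overlap. None of these bounds depends on $\kappa$ or $j_1$. The touching graph is connected because the closed unit cube is connected.

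**Step 2: every rounding step is feasible.** On $Q$, use the norm $\|p\|=\sup_{D_Q}|p|$. Since $Q$ contains a ball of radius comparable to $b_Q$, equivalence of norms on $\mathcal P_r$ gives

$$
\sup_Q|p|\ge c\|p\|,\qquad \sup_{D_Q}|\nabla p|\le C\|p\|/b_Q .
$$

There is therefore a constant $j_0$ such that every $p$ satisfies $|p|\ge c\|p\|/2$ on some subcell of depth $j_0$. We will take $j_1\ge j_0$. By (5) and (8), this subcell contains a fraction at least $\lambda^{j_0}/4$ of $X'\cap Q$. The norm hypothesis of Lemma 1 holds with $G$ independent of $\kappa$ and $j_1$.

The initial weights lie between $\omega=n/(2\Lambda N')$ and $2\Lambda n/N'\le1/2$. Also,

$$
\omega|X'\cap Q|\ge\frac{\lambda\kappa}{8\Lambda}.
$$

These weights have the same mass as $n\mu$ on each subcell of depth $j_1$, where the oscillation of $p$ is at most $C2^{-j_1}\|p\|$. Inductively, each incoming residual is supported in $D_Q$ and has total variation at most $K$. Hence

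$$
\Big|L_Q(p)-\sum_{X'\cap Q}w_0p\Big|\le\big(C\kappa2^{-j_1}+CK+q\big)\|p\|.
$$

Choose $j_1$ so that $GC2^{-j_1}\le\lambda/(16\Lambda)$. Then choose $\kappa$ so that $G(CK+q)\le\lambda\kappa/(16\Lambda)$. Lemma 1 applies in every cell. From now on, constants may depend on $\kappa$.

**Step 3: decomposition of the error.** Define

$$
\sigma_Q=n\mu|_Q-\zeta|_Q+\sum_{Q'\to Q}R_{Q'}-R_Q-\sum_{x\in S_Q}\delta_x .
$$

This measure is supported in $D_Q$ and annihilates $\mathcal P_r$. By (9) and $|S_Q|\le L_Q(1)$, it satisfies $|\sigma_Q|\le C$.

For $n_0$ large, $B\subset B_0$. Every residual other than the root's appears once with each sign, so

$$
\sum_Q\sigma_Q=n\mu-\zeta-R_{Q_*}-\sum_Q\sum_{x\in S_Q}\delta_x. \tag{10}
$$

Evaluating (10) at the constant function shows that $R_{Q_*}(1)=n-q-\sum_Q|S_Q|$ is an integer. It lies in $[0,1)$, so it is zero. Exactly $n-q$ points have been selected.

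Let $\|f\|_{H^s}\le1$. By (2), Cauchy–Schwarz, bounded overlap and (6),

$$
\sum_Q|\sigma_Q(f)|\le C\Big(\sum_Qb_Q^{2s-d}\Big)^{1/2}\Big(\sum_Q|f|_{s,D_Q}^2\Big)^{1/2}\le CnE_n(P). \tag{11}
$$

**Step 4: the last residual.** By Appendix B and (9), the root cell has diameter at most $Cn^{-1/d}$. For $n_0$ large it lies in $B$. Since $R_{Q_*}$ has mass zero and total variation at most $K$, the vector $y$ in Algorithm 1 satisfies

$$
\|y\|_\infty\le Cn^{-1/d}/\rho=Cn^{-\gamma/d}\le a .
$$

Except with probability $\exp(-cN^\gamma)$, the cube $B$ contains $M\ge cN\rho^d\ge cN^\gamma$ points of $X''$. Given their indices, they are independent, with density ratio at most $\Lambda^2$. Lemma 2 therefore succeeds except with probability $\exp(-cN^{\gamma/3})$. Its precision is $M^{-A}\le N^{-s/d}$ for large $N$.

The measure

$$
\sigma_*=\zeta+R_{Q_*}-\sum_{x\in S_*}\delta_x
$$

is supported in $B$, has mass zero, and has bounded total variation. Its value on each rescaled nonconstant feature is at most $M^{-A}$ in absolute value.

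By (2), some $p\in\mathcal P_r$ satisfies $\sup_B|f-p|\le C\rho^{s-d/2}$. Sobolev embedding bounds $f$, and hence $p$, on $B$. The coefficients of $p$ in the rescaled features are therefore bounded. Thus

$$
|\sigma_*(f)|\le C(\rho^{s-d/2}+N^{-s/d}).
$$

Since $(1-\gamma)(s-d/2)=s-d+d^2/(4s)\ge s-d$, we obtain

$$
n^{-1}|\sigma_*(f)|\le Cn^{-s/d}\le CE_n(P), \tag{12}
$$

where the last inequality is (7).

By (10), $n\mu-\sum_{x\in S}\delta_x=\sum_Q\sigma_Q+\sigma_*$. Equations (11) and (12) prove the error bound. The selected points are distinct because the cells are disjoint and $S_*\subset X''$. The failure probabilities sum to at most $N^{-2}$.

**Step 5: cost.** By (5) and (9), the dyadic tree has depth $O(\log N)$ and $O(n)$ leaves. Building it costs $O(N\log N)$. Touching cells have comparable sides, so each cell's neighbours are found by boundedly many searches in the tree. The moments, the rounding steps and the matching step cost $O(N)$ in total. ∎

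## Appendix D. Proof of Theorem 2

Throughout, $N$ is large. Assumption 2 holds with constant $\Lambda^2$, so we may work on the event (8).

Let $\|f\|_{\mathcal H_k}\le1$. Then $f(x)=\int e^{i\omega\cdot x}g(\omega)\,d\Sigma(\omega)$ with $\|g\|_{L^2(\Sigma)}\le1$. By (4) and Cauchy–Schwarz, $f$ extends holomorphically to $|\operatorname{Im}z|<\beta/2$, with a uniform bound. Its derivatives of each fixed order are therefore uniformly bounded on $\mathbb R^d$. Cauchy's formula on a product of Bernstein ellipses shows that its tensor Chebyshev coefficients decay geometrically. Hence we can choose $r\asymp\log N$ such that, uniformly in $f$,

$$
\inf_{p\in\mathcal P_r}\sup_\Omega|f-p|\le N^{-A-1}. \tag{13}
$$

Here $K\le Cr^d$. Write $\|p\|=\sup_\Omega|p|$ and $[p]=\sup_\Omega|\nabla p|$. Markov's inequality on the cube gives

$$
[p]\le Cr^2\|p\|,\qquad |\nabla p(x)-\nabla p(x')|\le Cr^2[p]\,|x-x'|. \tag{14}
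$$

**Step 1: clusters.** Divide $\Omega$ into $m\asymp r^{2d}$ congruent cubes of side $h\asymp r^{-2}$, and let $Y$ be the set of their centres. By (14), we can take $h$ small enough that $\max_Y|\nabla p|\ge[p]/2$ for all $p\in\mathcal P_r$.

Take $q$ and $\xi_i$ from Lemma 2 with degree $r_0=\lceil2d(A+1)\rceil$, ratio $\Lambda^2$ and exponent $A_0=3(A+1)$. Set

$$
\rho=N^{-1/(2d)},\qquad \zeta_x=\sum_{i=1}^q\delta_{x+\rho\xi_i},\qquad J=\lceil C_2r^{3d+2}\rceil,
$$

where $C_2$ is fixed in Step 3. We reserve $J$ clusters at each point of $Y$.

**Step 2: rounding.** Apply Lemma 1 to $X'$ and $L=n\mu-J\sum_{y\in Y}\zeta_y$. By (14), every $p$ satisfies $|p|\ge\|p\|/2$ on a dyadic cube of side $\asymp r^{-2}$. By (8), we may take $G=Cr^{2d}$.

Define $w_0$ as in Algorithm 1, using dyadic cubes of side $\theta$. Then $\omega|X'|=n/(2\Lambda)$, and $w_0\le1/2$ because $n\le cN$. By (14),

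$$
e\le Cn\theta r^2+qJm .
$$

Take $\theta$ to be a small constant multiple of $r^{-2d-2}$. The condition $Ge\le\omega|X'|$ then holds once $n\ge Cr^{2d}qJm$, and the right side is of order $r^{7d+2}$.

Since $L(1)$ is an integer, we obtain a set $S_1$ of $n-qJm$ points and a residual $R$ with $R(1)=0$ and $|R|\le K$.

**Step 3: moving the clusters.** For a functional $F$ on $\mathcal P_r$ with $F(1)=0$, put $\|F\|_*=\sup_{[p]\le1}|F(p)|$. Then $\|R\|_*\le\sqrt d\,K$.

Let $g_F$ represent $F$ in the inner product $\sum_Y\nabla p\cdot\nabla p'$ on $\mathcal P_r$ modulo constants. Define $\Gamma F=(\nabla g_F(y))_{y\in Y}$. The map $\Gamma$ is a linear bijection onto

$$
V=\{(\nabla p(y))_{y\in Y}:p\in\mathcal P_r\}.
$$

Its inverse sends $u$ to the functional $p\mapsto\sum_Yu_y\cdot\nabla p(y)$. Moreover,

$$
\sum_Y|\nabla g_F|^2=F(g_F)\le2\|F\|_*\Big(\sum_Y|\nabla g_F|^2\Big)^{1/2}.
$$

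With $\|u\|_1=\sum_Y|u_y|$, this gives $\|\Gamma F\|_1\le2\sqrt m\,\|F\|_*$.

For $u\in V$, define

$$
F_u=J\sum_{y\in Y}(\zeta_{y+u_y}-\zeta_y),\qquad \Psi(u)=u+\frac1{qJ}\Gamma(R-F_u).
$$

Consider the ball $\|u\|_1\le t=c_3r^{-d-2}$ in $V$. For small $c_3$, we have $t+\sqrt d\,\rho<h/4$, so all clusters stay inside $\Omega$. For $u,u'$ in this ball, (14) gives

$$
\Big|\frac{(F_u-F_{u'})(p)}{qJ}-\sum_Y(u_y-u'_y)\cdot\nabla p(y)\Big|\le Cr^2(t+\rho)[p]\,\|u-u'\|_1 .
$$

Thus $\Psi$ has Lipschitz constant at most $C\sqrt m\,r^2(t+\rho)\le1/2$, after reducing $c_3$. For large $C_2$, also

$$
\|\Psi(0)\|_1\le\frac{2\sqrt{md}\,K}{qJ}\le\frac t2 .
$$

Hence $\Psi$ is a contraction of the ball into itself. Its fixed point $u^*$ satisfies $F_{u^*}=R$ on $\mathcal P_r$. Consequently,

$$
\sigma=n\mu-\sum_{x\in S_1}\delta_x-J\sum_{y\in Y}\zeta_{y+u_y^*}
$$

annihilates $\mathcal P_r$. Since $|\sigma|\le2n$, (13) gives $|\sigma(f)|\le2nN^{-A-1}$.

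Perform $O(\log N)$ iterations of $\Psi$, and round the resulting centres to the grid $N^{-A-1}\mathbb Z^d$. This produces centres $x_y$ within $CN^{-A-1}$ of $y+u_y^*$. Using them changes the integral of $f$ by at most $CnN^{-A-1}$.

**Step 4: replacing clusters by sample points.** Divide $X''$ by index into $Jm$ blocks, each with at least $\lfloor N/(2Jm)\rfloor$ points, and assign one block to each cluster.

Fix a block and a grid point $x$ with $x+[-\rho,\rho]^d\subset\Omega$. The expected number of points of the block in this cube is at least $c\sqrt N/(Jm)$. Except with probability $\exp(-N^c)$ for some $c>0$, the cube contains at least $N^{1/3}$ such points and Lemma 2 succeeds for them. There are polynomially many pairs of blocks and grid points. A union bound therefore covers all of them, including the data-dependent centres $x_y$.

For each cluster, apply Lemma 2 with target vector zero. It supplies $q$ sample points whose rescaled moments through degree $r_0$ match those of $\zeta_{x_y}$ within $N^{-A-1}$. By Taylor's theorem, this replacement changes the integral of $f$ by at most

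$$
C(\rho^{r_0+1}+N^{-A-1})\le CN^{-A-1}.
$$

There are at most $n$ clusters, and their blocks are disjoint. Together with $S_1$, the replacements form $n$ distinct sample points. Adding the errors and dividing by $n$ gives $\mathrm{MMD}_k(\mu,S)\le CN^{-A-1}\le N^{-A}$.

Rounding costs $O(K^3N)$, the fixed-point iteration has polylogarithmic cost, and the replacements cost $O(N)$. ∎

## Appendix E. Proofs of the lower bounds and examples

### E.1 Proof of Theorem 3

Fix a smooth function $0\le\chi\le1$ that is supported in the open unit ball and equals one on the ball of radius $1/2$. Let $U_S$ be the equal-weight measure on $S$. We first record a dichotomy. Suppose that

$$
\mu(B(x,\varrho))\le\frac1{2n},\qquad \mu(B(x,\varrho/4))\ge\frac cn. \tag{15}
$$

If $B(x,\varrho/2)$ contains a node, then $g=\chi((\cdot-x)/\varrho)$ satisfies $(U_S-\mu)(g)\ge1/(2n)$. Otherwise, $g=\chi(2(\cdot-x)/\varrho)$ vanishes at every node and satisfies $(\mu-U_S)(g)\ge c/n$. In either case, after a choice of sign, a bump $g$ supported in $B(x,\varrho)$ satisfies $(\mu-U_S)(g)\ge c'/n$.

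Apply this to each $Q\in\mathcal Q(1/(2\Lambda n))$, with $x=x_Q$ and $\varrho=b_Q/(2\Lambda)$. The larger ball lies in $Q$, and the smaller contains a subcell of bounded depth. Thus (15) follows from (5) and Assumption 4. For $\mu=P_N$, use (8), which covers these subcells when $n\le cN/\log N$. We obtain bumps $g_Q$ with disjoint supports.

For $j=0$ and $j=\lceil s\rceil$, disjointness and scaling give

$$
\Big\|\sum_Qa_Qg_Q\Big\|_{H^j}^2\le C\sum_Qa_Q^2b_Q^{d-2j}.
$$

Complex interpolation of weighted $\ell^2$ spaces and of Sobolev spaces [2] gives the same inequality for $j=s$.

Put $W=\sum_Qb_Q^{2s-d}$ and $f=\sum_Qb_Q^{2s-d}g_Q$. Then $\|f\|_{H^s}\le C\sqrt W$ and $(\mu-U_S)(f)\ge c'W/n$. Hence $e_s(\mu,S)\ge c\sqrt W/n$, and (6) completes the proof. ∎

### E.2 Proof of Proposition 1

For (a), take a smooth compactly supported function equal to one on $F_1$ and zero on $F_0$. Its equal-weight average is an integer multiple of $1/n$, while its integral is $P(F_1)$. This proves the bound. The multiples of any number in $(0,1)$ have fractional part in $[1/3,2/3]$ infinitely often.

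For (b), put $\varrho=(\log n)^{-1/2}$. For large $n$, continuity gives a point $x$ with $P(B(x,\varrho))=1/(2n)$, and necessarily $|x|\le C\sqrt{\log n}$. The normal density has bounded ratio on this ball, so (15) holds with $\mu=P$. The resulting bump has $H^s$ norm at most $C\varrho^{d/2-s}$. Therefore $e_s(P,S)\ge c\varrho^{s-d/2}/n$. ∎

### E.3 Proof of Corollary 1

In (a), there are $\asymp n$ cells in $\mathcal Q(1/n)$, each of side $\asymp n^{-1/d}$. Substitute this in (3).

In (b), a cell containing $x$ has mass $\asymp b_Q^d(x_1+b_Q)^a$. Put $t_n=n^{-1/(d+a)}$. The cell of $\mathcal Q(1/n)$ containing $x$ then has side

$$
b(x)\asymp\big(n\max\{x_1,t_n\}^a\big)^{-1/d}.
$$

Each cell has volume $b_Q^d$, so

$$
E_n(P)^2=n^{-2}\int_\Omega b(x)^{2s-2d}\,dx\asymp n^{-2s/d}\int_0^1\max\{t,t_n\}^{-2a(s-d)/d}\,dt .
$$

In the three stated cases, the last integral has order $1$, $\log n$ and $t_n^{1-2a(s-d)/d}$, respectively. ∎

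## References

[1] J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics*, 1981.

[2] J. Bergh and J. Löfström. *Interpolation Spaces: An Introduction*, Chapters 5–6. Springer, 1976.

[3] A. Bondarenko, D. Radchenko and M. Viazovska. Optimal asymptotic bounds for spherical designs. *Annals of Mathematics*, 2013.

[4] J. Brauchart, E. Saff, I. Sloan and R. Womersley. QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere. *Mathematics of Computation*, 2014.

[5] A. Chatalic, N. Schreuder, E. De Vito and L. Rosasco. Efficient numerical integration in reproducing kernel Hilbert spaces via leverage scores sampling. *Journal of Machine Learning Research*, 2025.

[6] I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. *Annals of Mathematics*, 2003.

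[7] J.-C. Deville and Y. Tillé. Efficient balanced sampling: the cube method. *Biometrika*, 2004.

[8] T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Mathematics of Computation*, 1980.

[9] R. Dwivedi and L. Mackey. Kernel thinning. *Journal of Machine Learning Research*, 2024.

[10] R. Floyd and L. Steinberg. An adaptive algorithm for spatial greyscale. *Proceedings of the Society for Information Display*, 1976.

[11] S. Gilboa and R. Peled. Chebyshev-type quadratures for doubling weights. *Constructive Approximation*, 2017.

[12] S. Hayakawa. Convex-geometric error bounds for positive-weight kernel quadrature. arXiv:2605.05705, 2026.

[13] S. Hayakawa, H. Oberhauser and T. Lyons. Positively weighted kernel quadrature via subsampling. *NeurIPS*, 2022.

[14] N. Karmarkar and R. Karp. The differencing method of set partitioning. Technical report, University of California, Berkeley, 1982.

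[18] L. Li, R. Dwivedi and L. Mackey. Debiased distribution compression. *ICML*, 2024.

[19] S. Neumayer, M. Schäfer and T. Ullrich. Random nodes with positive weights: Richter–Tchakaloff rules and optimal positive quadrature. arXiv:2610.32699, 2026.

[20] R. Peled. Simple universal bounds for Chebyshev-type quadratures. *Journal of Approximation Theory*, 2010.

[21] J. Phillips and W. M. Tai. Near-optimal coresets of kernel density estimates. *Discrete & Computational Geometry*, 2020.

[23] A. Shetty, R. Dwivedi and L. Mackey. Distribution compression in near-linear time. *ICLR*, 2022.

[24] P. Turner, R. Meka and P. Rigollet. Balancing Gaussian vectors in high dimension. *COLT*, 2020.

[25] D. Wagner. A generalized birthday problem. *CRYPTO*, 2002.

[26] H. Zhu and C. Li. Scalable Bayesian quadrature via operator-adapted features. arXiv preprint, October 2026.
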